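# Supply Network Crises without Aggregate Shocks

Claude

*Autonomous unpublished manuscript*

*Independent shocks to small firms are expected to average out. We show that they need not in complex supply networks, once firms choose how much protection to buy. On every network in which no small group of firms is nearly self-contained, there is an open set of parameters where every equilibrium has an economy-wide collapse with probability bounded away from zero and one, however many firms there are. When firms invest before learning their positions, we give a necessary and sufficient condition for such aggregate risk. In random networks, output converges to an explicit two-point lottery even though no single firm matters.* (*JEL* D85, E32, L14)

A carmaker can guard against supply disruptions by stockpiling parts or by preparing a design that runs on generic components. These backups earn most during a general shortage, when suppliers fail and competitors are idle. They also prevent general shortages, because a firm that keeps producing keeps supplying its customers. If shortages never occur, few firms hold backups, and shortages should occur. If they always occur, many firms hold backups, and they should stop.

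One way out is for shortages to occur at random. But suppose that all shocks are independent and all firms are small. The diversification argument of Lucas (1977) then suggests that aggregate output is nearly deterministic. The leading responses to that argument rely on a few firms or sectors being very large or very central (Gabaix 2011; Acemoglu et al. 2012).

Elliott, Golub, and Leduc (2022), henceforth EGL, identify another source of amplification. When production needs several inputs at many stages, output falls discontinuously as supply relationships weaken. They call the discontinuity a *precipice* and argue that equilibrium investment can place the economy on it. Their economy is a continuum, so idiosyncratic shocks average out, and it takes an exogenous aggregate shock to cause a collapse. The frequency of crises is an input to their theory.

We show that no aggregate shock is needed, and we derive the frequency of crises. We use EGL's technology with finitely many firms of equal size, each of which can invest in a backup. There are three main results.

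First, aggregate risk arises on all *complex* networks, meaning those in which every small group of firms both needs outsiders and can draw on them (Theorem 1). The network can be irregular and commonly known. The conclusion covers every equilibrium and holds on a rectangle of parameters. Neither the size of the rectangle nor the lower bound on volatility depends on the number of firms.

Second, when firms invest before learning their positions, we characterize the networks on which diversification fails (Theorem 2). It fails in equilibrium on an interval of productivities if and only if it fails at some exogenous investment level, however finely tuned. When no firm is important, such levels have vanishing measure. Equilibrium selects them nonetheless.

Third, we solve the finite version of EGL's random network (Theorem 3). At intermediate productivities, output in the unique equilibrium converges to a lottery between a normal level and a crisis level. The probability of crisis has a closed form, and small anticipated aggregate shocks do not change it. Yet with probability tending to one, closing any single firm has a negligible effect, even if the firm is chosen with hindsight.

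Sections I–III present the model and its mechanics, and Section IV gives the main results. Section V examines the assumptions, Section VI discusses earlier work, and Section VII considers policy. All proofs are in the Appendix.

## I. Model: Firms, Links, and Backups

### A. *The Supply Network*

There are $N$ firms. Each needs one or more inputs. For each input it has one or more *links*, each pointing to a potential supplier. A firm has at most $d$ links in total, but it may have any number of customers. Cycles, repeated suppliers, and links from a firm to itself are allowed.

Each link is *operational* with probability $x\in(0,1)$, called the *relationship strength*. Firm $i$ has a *backup* with probability $a_i$. A firm with a backup can produce without its suppliers, like a depth-zero variety in EGL. All these events are independent.

### B. *Functional Firms*

A set $S$ of firms *supplies* $i$ if, for each of its inputs, $i$ has an operational link into $S$. The set is *self-supporting* if each member has a backup or is supplied by $S$. Unions of self-supporting sets are self-supporting. The largest one, $V'$, is the set of *functional* firms. It can be found by starting with all firms and repeatedly deleting one that has no backup and is not supplied by those remaining.

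*Reliability* is the random variable $R=|V'|/N$. Aggregate output is $h(R)$, where $h$ is continuous and strictly increasing. Adding a backup or an operational link can only raise $R$.

Let $V^{+i}$ and $R^{+i}$ be the functional set and reliability when $i$ is given a backup, with all other shocks held fixed. Let $R^{-i}$ be reliability when $i$ is denied one.

## II. Reliability with Exogenous Investment

In this section all firms have the same exogenous backup probability $a$.

### A. *Diversification Holds at Most Parameter Values*

Fix a compact interval $I\subset(0,1)$. The *granularity* of a network is the largest expected effect of one firm:
$$\iota=\max_i\max_{a\in I}\mathbb E_a[R^{+i}-R^{-i}].$$

PROPOSITION 1: *There is a constant $C$, depending only on $d$, $x$, and $I$, such that every network satisfies*
$$\int_I \operatorname{Var}_a(R)\,da\le \frac{C}{\log(e/\iota)}.$$

This follows from an inequality of Talagrand (1994). With exogenous investment, aggregate risk requires either an important firm or a finely tuned parameter.

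### B. *Complex Networks*

DEFINITION 1: *Let $\beta,\gamma\in(0,1/2]$. A network is $(\beta,\gamma)$-**complex** if every set $S$ of at most $\beta N$ firms contains*

(*a*) *at least $\gamma|S|$ firms that have an input with no link into $S$; and*

(*b*) *at least $\gamma|S|$ firms that have, for every input, a link to a firm outside $S$.*

Part (a) says that no small group is close to self-sufficient. Part (b) says that no small group is close to being captive to its own members. Both concern potential links and make no reference to shocks.

In the *random regular network*, each firm needs $m\ge2$ inputs and has $n\ge2$ links for each. Every link points to an independent, uniformly drawn firm. This is a finite counterpart of EGL's regular network, with long cycles taking the place of great depth.

PROPOSITION 2: *Suppose each firm has at least two inputs and at least two links per input, and each set $S$ of at most $\beta N$ firms has at most $\frac32|S|$ internal links. Then the network is $(\beta,1/4)$-complex. For some $\beta>0$ depending only on $mn$, the random regular network has this property with probability tending to one.*

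### C. *The Precipice in Random Regular Networks*

Let $\varphi(z)=(1-(1-z)^n)^m$. If its suppliers were functional independently with probability $r$, a firm would be functional with probability
$$F_a(r)=a+(1-a)\varphi(xr).$$
Let $z_0$ be the inflection point of $\varphi$, given by $(1-z_0)^n=(n-1)/(mn-1)$. Define
$$x_0=z_0+\frac{1-\varphi(z_0)}{\varphi'(z_0)},\qquad x_{\rm crit}=\min_{0<z\le1}\frac{z}{\varphi(z)}.$$
The number $x_{\rm crit}$ is EGL's critical strength. Below it, production needs backups, and reliability jumps when there are enough of them.

LEMMA 1: *We have $0<x_0<x_{\rm crit}<1$. For each $x\in(x_0,x_{\rm crit})$, there are $a_{\rm crit}\in(0,1)$ and $0<r_L<r_H<1$ with the following properties.*

(*i*) *The fixed points of $F:=F_{a_{\rm crit}}$ are $r_L$ and $r_H$, and $F(r)<r$ elsewhere on $[r_L,1]$. Also $F'(r_L)<1$, $F'(r_H)=1$, and $F''(r_H)<0$.*

(*ii*) *For $0<a<a_{\rm crit}$, the map $F_a$ has a unique fixed point $\rho(a)$, and $\rho(a)<r_L$.*

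(*iii*) *For $a_{\rm crit}<a<1$, it has a unique fixed point $\rho(a)$ in $[r_H,1]$, and $\rho(a)>r_H$.*

## III. Supply Networks with Endogenous Investment

Firms now simultaneously choose $a_i\in[0,1)$ before shocks are drawn. As in EGL, a functional firm earns a gross profit $g(R)$, and a productivity parameter $\kappa>0$ scales down investment costs. Firm $i$ maximizes
$$\mathbb E\big[g(R)\mathbf 1\{i\in V'\}\big]-\frac1\kappa c(a_i).$$

**Property A:** The function $g:[0,1]\to(0,\infty)$ is continuous and strictly decreasing.

**Property B:** The function $c$ is twice continuously differentiable on $[0,1)$, with $c(0)=c'(0)=0$, $c''>0$, and $c'(a)\to\infty$ as $a\to1$.

We consider two information structures. A *public* network is fixed and commonly known. An *anonymous* network is drawn after investment, from a distribution that is invariant to relabeling firms. The latter is EGL's timing. It covers the random regular network, as well as any fixed network with firms assigned to its positions at random.

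*Equilibrium* means Nash equilibrium of the finite game. We impose no symmetry or selection rule. Say that $i$ is *cut off*, an event denoted by $C_i$, if $V^{+i}$ does not supply $i$.

LEMMA 2: *An equilibrium exists, and all equilibria are pure. A profile is an equilibrium if and only if, for every $i$,*
$$c'(a_i)=\kappa b_i,\qquad\text{where}\quad b_i=\mathbb E\big[g(R^{+i})\mathbf 1_{C_i}\big].\tag{1}$$
*The marginal benefit $b_i$ does not depend on $a_i$, is nonincreasing in the other firms' investments, and satisfies*
$$g(1)(1-x)^d\le b_i\le g(0).\tag{2}$$

## IV. Equilibrium Supply Networks and Their Crises

### A. *Crises in Every Complex Network*

THEOREM 1: *Fix $d,\beta,\gamma,g$, and $c$. There are numbers $v,\delta>0$, productivities $0<\kappa_1<\kappa_2$, and an integer $N_0$ with the following property. For every $(\beta,\gamma)$-complex public network with $N\ge N_0$ firms, there is an interval $X\subset(0,1)$ of length $\delta$ such that, for all $x\in X$ and $\kappa\in[\kappa_1,\kappa_2]$, every equilibrium satisfies*
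$$\mathbb P(R\le\beta/2)\ge v\qquad\text{and}\qquad\mathbb P(R>\beta)\ge v.$$
*In particular, $\operatorname{Var}(R)\ge v^2\beta^2/4$. The same holds if the network is drawn after investment from any distribution over such networks.*

Only the location of $X$ depends on the network.

*The Reasons behind the Theorem.*—Call the event $R\le\beta$ a crisis. By part (a) of Definition 1, a fixed share of the firms that function in a crisis must have backups. When backups are scarce, a crisis is therefore very deep, and reliability is unlikely to lie between $\beta/2$ and $\beta$.

This gap separates incentives. If crises were very unlikely, every firm would invest at most some level $a_1$. If they were almost certain, every firm would expect to be cut off when profits are high, and would invest at least some $a_2>a_1$. Both bounds hold whatever the firm's position.

The extra backups at $a_2$ compensate for a fixed loss of relationship strength. So there is an interval of strengths at which $a_1$ gives a crisis at least half the time and $a_2$ gives one at most half the time. On that interval, neither extreme belief can be correct.

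### B. *A Necessary and Sufficient Condition*

For anonymous networks we can drop complexity altogether.

THEOREM 2: *Fix $d,x,g$, and $c$.*

(*i*) *For each compact interval $\mathcal K\subset(0,\infty)$, there are $L$ and $N_0$ such that the following holds on every anonymous network with $N\ge N_0$. For each $\kappa\in\mathcal K$, the equilibrium is unique and symmetric. For $\kappa<\kappa'$ in $\mathcal K$, the equilibrium reliabilities can be coupled so that*
$$R_\kappa\le R_{\kappa'}\qquad\text{and}\qquad\mathbb E[R_{\kappa'}-R_\kappa]\le L(\kappa'-\kappa).$$

(*ii*) *For any sequence of anonymous networks with $N\to\infty$, the following are equivalent:*

- *Some sequence of exogenous investment levels $a_N$, bounded away from $0$ and $1$, has $\limsup_N\operatorname{Var}_{a_N}(R)>0$.*
- *Some nonempty open interval $J$ of productivities has $\limsup_N\inf_{\kappa\in J}\operatorname{Var}(R_\kappa)>0$.*

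However steep the precipice, the equilibrium *distribution* of reliability moves at bounded speed as productivity changes. Any distribution that arises at one investment level therefore persists, approximately, over an interval of productivities. On a fixed network of low granularity with randomly assigned positions, Proposition 1 shows that investment hardly moves across $J$. What adjusts is the risk.

### C. *The Probability of a Crisis*

Consider the anonymous random regular network with $x\in(x_0,x_{\rm crit})$. The value of a backup at reliability $r$ is
$$B(r)=g(r)\big(1-\varphi(xr)\big),$$
which is strictly decreasing. Define
$$\underline\kappa=\frac{c'(a_{\rm crit})}{B(r_L)}<\overline\kappa=\frac{c'(a_{\rm crit})}{B(r_H)}.$$

THEOREM 3: *Fix $m,n\ge2$ and $x\in(x_0,x_{\rm crit})$. As $N\to\infty$, the unique equilibrium behaves as follows.*

(*i*) *If $\kappa<\underline\kappa$, reliability converges in probability to a constant below $r_L$.*

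(*ii*) *If $\kappa\in[\underline\kappa,\overline\kappa]$, investment converges to $a_{\rm crit}$. Reliability converges in distribution to a lottery that equals $r_L$ with probability*
$$\pi(\kappa)=\frac{1/\kappa-1/\overline\kappa}{1/\underline\kappa-1/\overline\kappa}\tag{3}$$
*and $r_H$ otherwise.*

(*iii*) *If $\kappa>\overline\kappa$, reliability converges in probability to a constant above $r_H$.*

*These limits are unchanged if relationship strength is a common random variable $X_N$, drawn after investment and independently of the network from a known distribution, with $X_N\to x$ in probability.*

For example, take $m=2$ and $n=4$, as in EGL's illustrations, and let $x=1/2$. Then $a_{\rm crit}\approx0.053$, $r_H\approx0.59$, and $r_L\approx0.07$. For every admissible $g$ and $c$, the ratio $\overline\kappa/\underline\kappa$ exceeds $2.2$.

A continuum model cannot display this regime. There, reliability is the largest fixed point of $F_a$, so the value of a backup jumps at $a_{\rm crit}$, and no equilibrium exists for $\kappa\in(\underline\kappa,\overline\kappa)$.

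The next result describes the regime more closely. In this model, call $R<(r_L+r_H)/2$ a crisis. Let $s=\sqrt{r_H(1-r_H)}$ and $k=-F''(r_H)/2$. Let $\xi$ be standard normal, and define $\zeta$ by $\mathbb P(\xi+\zeta<0)=\pi(\kappa)$. *Closing* a firm replaces $V'$ by the largest self-supporting set that excludes it.

PROPOSITION 3: *Let $\kappa\in(\underline\kappa,\overline\kappa)$, with no aggregate shock.*

(*i*) *Equilibrium investment satisfies $\sqrt N(a_N-a_{\rm crit})\to\zeta s/(1-\varphi(xr_H))$.*

(*ii*) *Conditional on no crisis, $N^{1/4}(R-r_H)$ converges in distribution to $\sqrt{s(\xi+\zeta)/k}$ conditioned on $\xi+\zeta>0$.*

(*iii*) *With probability tending to one, there is no firm whose closure lowers reliability by more than $N^{-3/10}$.*

Firms bring the economy to a distance of order $N^{-1/2}$ from the precipice. This is the scale of the sampling noise in their own shocks. Even in normal times, fluctuations decay only as $N^{-1/4}$. Part (iii) implies that a stress test that closes one firm at a time would almost never find a systemic risk.

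## V. Discussion of the Model

### A. *Contrast with Simple Production*

The need for several inputs is essential.

PROPOSITION 4: *Consider a fixed network in which each firm needs one input and has at most $d$ customers. If every $a_i\ge a_0>0$, then $\operatorname{Var}(R)\le CN^{-\alpha}$, where $C,\alpha>0$ depend only on $d$ and $a_0$.*

By (1) and (2), equilibrium investments are bounded away from zero. On these networks, diversification therefore holds in every equilibrium, for all parameter values.

### B. *Investment in Relationship Strength*

The mechanism also operates on EGL's investment margin, provided that shortages raise profits enough. Fix a common exogenous backup probability $a\in(0,\beta\gamma/4]$. Fix bounds
$$0<\underline x<\frac{\beta}{4d}\qquad\text{and}\qquad 1-\frac{\beta\gamma}{4d}<\overline x<1.$$
Firm $i$ chooses the strength $x_i\in[\underline x,\overline x]$ of its own links at cost $c(x_i-\underline x)/\kappa$. Payoffs are continuous and action sets are compact, so an equilibrium exists, possibly in mixed strategies.

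PROPOSITION 5: *Let $p=(1-a)a^d\min\{\underline x,1-\overline x\}^d$, and suppose $g(\beta/2)>12d\,g(\beta)/p$. There are $v>0$ and $N_0$ such that every $(\beta,\gamma)$-complex network with $N\ge N_0$ has an interval $[\kappa_1,2\kappa_1]$ of productivities on which every equilibrium satisfies $\mathbb P(R\le\beta/2)\ge v$ and $\mathbb P(R>\beta)\ge v$.*

### C. *Limits of the Analysis*

The argument needs protection to be worth more in a crisis than outside one. Backups have this feature for any decreasing $g$. For relationship strength, we establish it only when $g$ is steep.

The constants in Theorem 1 are conservative, and that theorem does not rule out important firms on particular networks. The quantitative conclusions, and the proof that no firm matters, concern random regular networks. Finally, profits are in reduced form, and firms cannot contract on one another's investments.

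## VI. Related Literature

The technology, the form of payoffs, and the precipice come from EGL. We depart from their model by using finitely many firms, allowing cycles, and making independence from suppliers a choice. Acemoglu and Tahbaz-Salehi (2025) also obtain discontinuous responses to shocks in supply chains. Titton (2024) studies sourcing when upstream risks are exogenously correlated. Lelarge and Bolot (2008) and Leduc and Momot (2017) study protection against contagion using mean-field methods.

Our question goes back to Jovanovic (1987), who shows that suitably constructed games can turn independent shocks into aggregate risk. Bak et al. (1993) and Scheinkman and Woodford (1994) propose that economies organize themselves into a critical state. As Bouchaud (2024) observes, the production rules in that model are chosen so that it is critical. Nirei (2015) obtains aggregate fluctuations with optimizing firms when returns to scale make complementarity critical. Moran and Bouchaud (2019) and Bouchaud (2026) emphasize instability and adjustment out of equilibrium. Here criticality follows from Nash equilibrium on an open set of parameters. Blume et al. (2011) and Dasaratha (2023) find that strategic network formation leads near a percolation threshold in other settings, where the transition is continuous.

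The logic of the opening paragraph echoes Grossman and Stiglitz (1980). It is closest to Allen and Gale (2004), in whose model vanishing aggregate liquidity shocks leave nonvanishing price volatility. Their limit involves a sunspot. Our economy has no common random variable, and the network generates the aggregate event.

Several tools are borrowed. The idea that local sparsity forces a gap in the size of a self-supporting set appears in Łuczak (1991) and Chatterjee and Durrett (2013). Lemma A4 adapts a device of Scalia-Tomba (1985), used for bootstrap percolation by Janson et al. (2012). A Gaussian critical window with $N^{-1/4}$ fluctuations is known for the $k$-core when the parameter is tuned exogenously (Janson and Luczak 2008). What is new in Proposition 3(i)–(ii) is that equilibrium selects a particular point in such a window.

## VII. Concluding Discussion

Because crisis risk is set by incentives, policies that act on prices and on quantities have very different effects. Welfare at common investment $a$ is $\mathbb E[h(R)]-c(a)/\kappa$.

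COROLLARY 1: *In the setting of Proposition 3, requiring each firm to invest $N^{-1/2}\log N$ more than its equilibrium level makes the crisis probability vanish. The welfare gain converges to $\pi(\kappa)\,[h(r_H)-h(r_L)]$. A proportional subsidy to investment costs at rate $\tau\in[0,1)$ makes the crisis probability vanish if and only if $\tau\ge1-\kappa/\overline\kappa$.*

Preventing crises thus takes almost no resources in a large economy. Firms do not prevent them, because the prospect of a crisis is what makes the necessary backups privately worthwhile.

## Appendix: Proofs

### A. *Preliminary Results*

PROOF OF PROPOSITION 1:

We use the following inequality (Talagrand 1994; see Cordero-Erausquin and Ledoux 2012 for unequal parameters). Let $f$ be a function of independent Bernoulli variables with parameters in $[q,1-q]$, where $q>0$. Let $D_jf$ be the change in $f$ when coordinate $j$ goes from $0$ to $1$. Then
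$$\operatorname{Var}(f)\le C_q\sum_j\frac{\|D_jf\|_2^2}{\log(e\|D_jf\|_2/\|D_jf\|_1)}.$$

Take $f=R$ and write $I_j=\mathbb E[D_jR]$. Since $0\le D_jR\le1$, we have $I_j\le\|D_jR\|_2\le\sqrt{I_j}$. The map $u\mapsto u^2/\log(eu/I_j)$ increases for $u\ge I_j$. Hence
$$\operatorname{Var}(R)\le2C_q\sum_j \frac{I_j}{\log(e/I_j)}.$$

For the backup of firm $i$, the influence is $\iota_i:=\mathbb E[R^{+i}-R^{-i}]\le\iota$. For a link of $i$, it is at most
$$\mathbb E[R^{+i}-R^{-i}\mid\text{the link fails}]\le\iota_i/(1-x).$$
So $\operatorname{Var}_a(R)\le C\sum_i\iota_i/\log(e/\iota)$. Finally, $\sum_i\iota_i=\frac{d}{da}\mathbb E_a[R]$, whose integral is at most one. ∎

PROOF OF PROPOSITION 2:

A member of $S$ that is not counted in part (a) of Definition 1 has at least two links into $S$. The same is true for part (b). So each part counts at least $|S|/4$ members.

In the random regular network, let $d=mn$. The probability that some set of $j\le\beta N$ firms has more than $3j/2$ internal links is at most
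$$\sum_{1\le j\le\beta N}\binom Nj2^{dj}(j/N)^{3j/2}\le\sum_{1\le j\le\beta N}\big(e2^d\sqrt{j/N}\big)^j.$$
If $e2^d\sqrt\beta\le1/2$, this tends to zero by dominated convergence. ∎

PROOF OF LEMMA 1:

On $(0,1)$, $\varphi''(z)$ has the sign of $(mn-1)(1-z)^n-(n-1)$. It is positive before $z_0$ and negative afterward. The function $z\varphi'-\varphi$ has derivative $z\varphi''$, equals $0$ at $0$, and equals $-1$ at $1$. So it is positive on $(0,z_1)$ and negative on $(z_1,1]$, for some $z_1\in(z_0,1)$. It follows that $x_{\rm crit}=z_1/\varphi(z_1)<1$.

Let $T(z)=z+(1-\varphi(z))/\varphi'(z)$. On $(z_0,1)$ we have $T'=-(1-\varphi)\varphi''/(\varphi')^2>0$. Also $T(z_0)=x_0$ and $T(z_1)=x_{\rm crit}$. Thus $x_0<x_{\rm crit}$, and $x=T(z)$ for some $z\in(z_0,z_1)$.

Set $r_H=z/x$ and $1-a_{\rm crit}=1/(x\varphi'(z))$. Since $x\varphi'(z)=1+z\varphi'(z)-\varphi(z)>1$, we have $a_{\rm crit}\in(0,1)$. Substitution gives $F(r_H)=r_H$, $F'(r_H)=1$, and $F''(r_H)<0$.

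On $[z_0/x,1]$, the function $F(r)-r$ is strictly concave, so it is negative except at $r_H$. On $[0,z_0/x]$, it is convex, starts positive, and ends negative. It therefore has a single zero $r_L$ there, with negative slope. This proves (i).

Since $F_a(r)$ is strictly increasing in $a$, part (ii) follows from convexity on $[0,r_L]$. Part (iii) follows from concavity on $[r_H,1]$ and $F_a(1)<1$. ∎

PROOF OF LEMMA 2:

If $V^{+i}$ supplies $i$, it is self-supporting even without $i$'s backup, so $V'=V^{+i}$. If it does not, then its subset $V'$ does not either. So $i$ is functional exactly when it has a backup or is not cut off, and in that case $R=R^{+i}$.

Neither $R^{+i}$ nor $C_i$ depends on $i$'s own backup. Its payoff is therefore a constant plus $a_ib_i-c(a_i)/\kappa$. This is strictly concave, whatever mixed strategies the others use, which gives purity and (1).

Other firms' backups enlarge $V^{+i}$, so they lower both factors in $b_i$. Firm $i$ is cut off whenever all its links fail, which gives (2). Best responses are continuous and take values in a compact interval, so Brouwer's theorem gives existence. ∎

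### B. *Complex Networks*

Throughout this subsection the network is $(\beta,\gamma)$-complex and $\beta N\ge2$. If the network is random, probabilities also average over its draw. Write $Q(a,x)$ for the probability that $R\le\beta$ at common levels $(a,x)$. Let
$$x_-=\frac{\beta}{4d},\qquad x_+=1-\frac{\beta\gamma}{4d}.$$

LEMMA A1: *Suppose all $a_j\le\bar a$, and let $K$ be the number of firms with backups.*

(*i*) *If $R$ or $R^{+i}$ lies in $(\beta/2,\beta]$, then $K+1>\beta\gamma N/2$.*

(*ii*) *For every firm $i$, $\ \mathbb P(i\in V',\,R\le\beta)\le\sum_{j\ge1}(2^{d+1}\bar a^{\gamma})^j$.*

PROOF:

By Definition 1(a), a self-supporting set $S$ of at most $\beta N$ firms has at least $\gamma|S|$ members with backups. This gives (i).

For (ii), suppose $i\in V'$ and $R\le\beta$. Let $S$ consist of the firms reachable from $i$ by links within $V'$, including $i$. It contains all functional suppliers of its members, so it is self-supporting.

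There are at most $2^{dj}$ candidates for $S$ of size $j$. Indeed, $S$ is determined by exploring from $i$ and recording, for each of at most $dj$ links, whether its target is in $S$. A given set of size $j$ contains at least $\gamma j$ backups with probability at most $2^j\bar a^{\gamma j}$. Summing over $j$ gives the bound. ∎

LEMMA A2: *For each $a\le\beta/4$, there is $x^\circ(a)\in[x_-,x_+]$ with $Q(a,x^\circ(a))=1/2$.*

PROOF:

A functional firm has a backup or an operational link. At strength $x_-$, this gives $\mathbb E[R]\le a+dx_-\le\beta/2$. Markov's inequality yields $Q(a,x_-)\ge1/2$.

If $R\le\beta\le1/2$, the procedure of Section IB deletes at least $\lfloor\beta N\rfloor\ge\beta N/2$ firms. Let $S$ be the first $\lfloor\beta N\rfloor$ of them. Each was deleted while all firms outside $S$ remained. So each firm counted in Definition 1(b) has a failed link, and at least $\beta\gamma N/2$ links have failed. Markov's inequality yields
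$$Q(a,x_+)\le \frac{2d(1-x_+)}{\beta\gamma}=\frac12.$$
Since $Q$ is continuous in $x$, the claim follows. ∎

LEMMA A3: *If $x'\le x$ and $(1-a')(1-x')^d\le(1-a)(1-x)^d$, then $Q(a',x')\le Q(a,x)$.*

PROOF:

Describe a firm's state as either "backup" or, absent a backup, its set of operational links. Each state of the second kind is weakly less likely under $(a',x')$ than under $(a,x)$. We can therefore couple the two economies, independently across firms, so that each firm either has the same state in both or has a backup under $(a',x')$. Reliability is then weakly higher under $(a',x')$. ∎

PROOF OF THEOREM 1:

*Step 1: Constants.* Choose $\eta\in(0,1/4)$ so that
$$B_H:=g(\beta)+\eta g(0)<B_L:=(1-4\eta)g(\beta/2).$$
Choose $\bar a\in(0,\eta\beta\gamma/8]$ so that the sum in Lemma A1(ii) is at most $\eta$. Take $N_0\ge8/(\eta\beta\gamma)$. Let $\kappa_2=c'(\bar a)/g(0)$, and choose $\kappa_1\in(\kappa_2B_H/B_L,\kappa_2)$. Define $a_0,a_1,a_2$ by
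$$c'(a_0)=\kappa_1g(1)/2,\qquad c'(a_1)=\kappa_2B_H,\qquad c'(a_2)=\kappa_1B_L.$$
Then $a_0>0$ and $0<a_1<a_2\le\bar a$. Finally, let
$$\delta=\min\left\{\frac{x_-}2,\ (1-x_+)\left[\Big(\frac{1-a_1}{1-a_2}\Big)^{1/d}-1\right]\right\}.$$
None of these numbers depends on the network.

Set $X=[x^\circ(a_1)-\delta,\,x^\circ(a_1)]$. Monotonicity and Lemmas A2 and A3 give
$$Q(a_1,x)\ge\tfrac12\ge Q(a_2,x)\qquad\text{for all }x\in X.\tag{4}$$

Fix $x\in X$, $\kappa\in[\kappa_1,\kappa_2]$, and an equilibrium. Write $\pi=\mathbb P(R\le\beta)$. By (1) and (2), all $a_i\le\bar a$. Lemma A1(i) and Markov's inequality give
$$\mathbb P(\beta/2<R\le\beta)\le\frac{\bar aN+1}{\beta\gamma N/2}\le\frac\eta2,\tag{5}$$
and the same bound holds for each $R^{+i}$.

*Step 2: Crises are not rare.* Suppose $\pi<\eta$. Since $R^{+i}\ge R$, every firm has $b_i\le\mathbb E[g(R)]\le B_H$. Hence every $a_i\le a_1$. By monotonicity and (4), $\pi\ge1/2$, a contradiction.

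*Step 3: Crises are not certain.* Suppose $1-\pi<\eta a_0$. A firm that is not cut off is functional, so Lemma A1(ii) gives
$$\mathbb P(C_i)\ge1-\eta-(1-\pi)\ge1-2\eta.$$
Hence $b_i\ge g(1)/2$ and $a_i\ge a_0$.

Firm $i$'s backup is independent of $R^{+i}$, so $a_i\mathbb P(R^{+i}>\beta)\le1-\pi$. Thus $\mathbb P(R^{+i}>\beta)<\eta$. Together with (5), this gives
$$\mathbb P(C_i\text{ and }R^{+i}\le\beta/2)\ge1-4\eta.$$
So $b_i\ge B_L$ and $a_i\ge a_2$ for every $i$. By monotonicity and (4), $\pi\le1/2$, a contradiction.

Therefore $\eta\le\pi\le1-\eta a_0$. By (5), the probability bounds hold with $v=\min\{\eta/2,\eta a_0\}$. The variance bound follows from $\operatorname{Var}(R)=\frac12\mathbb E[(R-\tilde R)^2]$, where $\tilde R$ is an independent copy of $R$. ∎

PROOF OF PROPOSITION 5:

Let $x^\circ=x^\circ(a)$, $\lambda=c'(x^\circ-\underline x)>0$, and $\kappa_1=\lambda/(6d\,g(\beta))$. For $\kappa\in[\kappa_1,2\kappa_1]$,
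$$2d\,g(\beta)<\lambda/\kappa<p\,g(\beta/2)/2.\tag{6}$$

Fix an equilibrium and let $\pi=\mathbb P(R\le\beta)$. Gross profit equals $g(R^{+i})\mathbf 1\{i\in V'\}$, and $V^{+i}$ does not depend on $i$'s own shocks. The derivative of expected gross profit at $x_i=y$ is therefore
$$M_i(y)=\sum_{\text{links }\ell\text{ of }i}\mathbb E\big[g(R^{+i})\,\mathbf 1\{\text{the state of }\ell\text{ decides whether }i\text{ is functional}\}\big].$$

Suppose $\pi\le g(\beta)/g(0)$, a number below $1/2$. Then $M_i(y)\le d\,\mathbb E[g(R^{+i})]\le2d\,g(\beta)$ for all $y$. By (6), every best response is at most $x^\circ$. This implies $\pi\ge1/2$, a contradiction.

Next suppose $1-\pi\le ap/4$. Then $\mathbb P(R^{+i}>\beta)\le p/4$. By Lemma A1(i) and Chebyshev's inequality, the probability that $R$ or $R^{+i}$ lies in $(\beta/2,\beta]$ tends to zero, uniformly over networks and strategies. So $\mathbb P(R^{+i}>\beta/2)\le p/2$ for large $N$.

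Fix a link $\ell$ of $i$. It is decisive if the following all hold:

- Firm $i$ has no backup.
- Its potential suppliers other than itself all have backups.
- Its other links for the same input fail.
- Its links for other inputs are operational.

This event has probability at least $p$. Hence $M_i(y)\ge p\,g(\beta/2)/2$ for all $y$. By (6), every best response is at least $x^\circ$. This implies $\pi\le1/2$, a contradiction.

The claim follows for large $N$ with $v=\min\{g(\beta)/(2g(0)),\,ap/4\}$. ∎

### C. *Anonymous Networks*

PROOF OF THEOREM 2:

By (1) and (2), equilibrium investments for $\kappa\in\mathcal K$ lie in a compact interval $I\subset(0,1)$ that does not depend on the network. Let $c_0=\min_Ic''>0$.

We use a standard consequence of the Kolmogorov–Rogozin inequality. A sum $K$ of at least $N-2$ independent Bernoulli variables with parameters in $I$ satisfies $\max_j\mathbb P(K=j)\le C/\sqrt N$, where $C$ depends only on $I$. For a nonincreasing $\psi$ with values in $[0,g(0)]$, summing increments then gives
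$$\mathbb E[\psi(K)-\psi(K+1)]\le Cg(0)/\sqrt N.\tag{7}$$

*Uniqueness.* Condition on the set of firms other than $i$ that have backups. By anonymity, the conditional expectation of $g(R^{+i})\mathbf 1_{C_i}$ is a function $\psi$ of the size of that set. This function is nonincreasing and is the same for all $i$.

Suppose $a_i>a_j$ in equilibrium, and let $K$ count backups among the other $N-2$ firms. Then
$$c_0(a_i-a_j)\le\kappa(b_i-b_j)=\kappa(a_i-a_j)\,\mathbb E[\psi(K)-\psi(K+1)].$$
This contradicts (7) for large $N$, so equilibria are symmetric. Write $b(a)$ for the marginal benefit at common investment $a$. It is nonincreasing, so $c'(a)=\kappa b(a)$ has a unique solution, which increases with $\kappa$.

*The Lipschitz bound.* Let $a<a'$ be the equilibria at $\kappa<\kappa'$. Couple the economies with the same network and link states, and with nested sets of backups. By (1),
$$[c'(a')-c'(a)]+\kappa[b(a)-b(a')]=(\kappa'-\kappa)b(a')\le(\kappa'-\kappa)g(0).$$
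Both brackets are nonnegative, and the first is at least $c_0(a'-a)$.

Let $q(a)=\mathbb P_a(C_i)$. The coupling gives $b(a)-b(a')\ge g(1)[q(a)-q(a')]$. Symmetry gives $1-\mathbb E_a[R]=(1-a)q(a)$. Hence
$$\mathbb E[R_{\kappa'}-R_\kappa]\le(a'-a)+q(a)-q(a')\le\left(\frac{g(0)}{c_0}+\frac{g(0)}{g(1)\min\mathcal K}\right)(\kappa'-\kappa).$$
This proves (i).

*The equivalence.* The second condition in (ii) implies the first, because equilibrium investments at a fixed $\kappa$ are bounded away from $0$ and $1$.

Conversely, suppose $\operatorname{Var}_{a_N}(R)\ge v>0$ along a subsequence. The level $a_N$ is an equilibrium at $\kappa_N=c'(a_N)/b(a_N)$. By (2), we may pass to a further subsequence with $\kappa_N\to\kappa^*\in(0,\infty)$. Apply (i) with $\mathcal K=[\kappa^*/2,2\kappa^*]$.

Random variables $Y,Y'$ with values in $[0,1]$ satisfy
$$|\operatorname{Var}Y-\operatorname{Var}Y'|=|\operatorname{Cov}(Y-Y',Y+Y')|\le2\,\mathbb E|Y-Y'|.$$
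So, far enough along the subsequence, $\operatorname{Var}(R_\kappa)\ge v/2$ for every $\kappa\in\mathcal K$ within $v/(8L)$ of $\kappa^*$. ∎

The same estimate yields an identity used below. By symmetry,
$$\mathbb E[g(R)(1-R)]=\mathbb E[g(R)\mathbf 1\{i\notin V'\}]=(1-a)\,\mathbb E[g(R^{-i})\mathbf 1_{C_i}].$$
Apply (7) with $\psi(j)=\mathbb E[g(R)\mid j\text{ firms have backups}]$. It shows that the nonnegative variable $g(R^{-i})-g(R^{+i})$ has expectation $O(N^{-1/2})$. So in equilibrium,
$$(1-a)c'(a)=\kappa\,\mathbb E[g(R)(1-R)]+O(N^{-1/2}).\tag{8}$$

Uniqueness, symmetry, and (8) also hold with a random strength $X_N\to x$. Expectations then average over $X_N$, and the lower bound in (2) becomes $g(1)\mathbb E[(1-X_N)^d]$, which is bounded away from zero for large $N$.

### D. *Random Regular Networks*

LEMMA A4: *Let $U_N$ be the empirical distribution function of $N$ independent uniform variables on $[0,1]$, and let $\hat F(r)=U_N(F_a(r))$. At common investment $a$, reliability is distributed as*
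$$\max\big\{r\in\{0,1/N,\dots,1\}:\hat F(r)\ge r\big\},$$
*and this maximum is a fixed point of $\hat F$.*

PROOF:

Reveal all backups and link states, but not the targets of links. At each step $t=1,\dots,N$, select a new firm and reveal which links point to it. Say that a firm has *failed by step $t$* if it has no backup and, for some input, all its operational links have been revealed. Always select a failed firm if an unselected one exists. Otherwise, use any rule based on the history.

Given the history through step $t$, the unrevealed links have independent uniform targets among the $N-t$ unselected firms. So each is revealed at the next step with probability $1/(N-t)$, independently, whichever firm is selected. The steps at which links are revealed are therefore independent, uniform on $\{1,\dots,N\}$, and independent of the shocks.

It follows that firms' failure times are independent, and that a firm has not failed by step $t$ with probability $F_a(1-t/N)$. Let $Z(t)$ count the firms that have failed by step $t\ge0$. The process $1-Z(t)/N$ then has the law of $\hat F(1-t/N)$.

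Let $D=\min\{t\ge0:Z(t)\le t\}$. Since $Z$ is nondecreasing, $Z(D)=D$. The first $D$ selected firms had each failed when selected, so by induction none is functional. They are exactly the firms that have failed by step $D$, so the others form a self-supporting set. Hence $R=1-D/N$. ∎

PROOF OF THEOREM 3:

Let $a_N$ be equilibrium investment. Take a subsequence along which $a_N\to a\in(0,1)$ and the law of $R$ converges to some $\mu$.

Apply Lemma A4, conditionally on $X_N$ if strength is random. By the Glivenko–Cantelli theorem, $\hat F\to F_a$ uniformly in probability. So $\mu$ is supported on fixed points of $F_a$, and it is supported on $[r,1]$ whenever $F_a(r)>r$. By Lemma 1, $\mu$ is the point mass at $\rho(a)$ if $a\ne a_{\rm crit}$. It is supported on $\{r_L,r_H\}$ if $a=a_{\rm crit}$.

A fixed point satisfies $1-r=(1-a)(1-\varphi(xr))$. Taking limits in (8) therefore gives
$$c'(a)=\kappa\int B\,d\mu.\tag{9}$$
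There are three cases.

- If $a<a_{\rm crit}$, then $\kappa=c'(a)/B(\rho(a))<\underline\kappa$.
- If $a>a_{\rm crit}$, then $\kappa=c'(a)/B(\rho(a))>\overline\kappa$.
- If $a=a_{\rm crit}$, then $\kappa\in[\underline\kappa,\overline\kappa]$, and (9) says that $\mu(\{r_L\})$ is given by (3).

The largest fixed point $\rho(a)$ increases with $a$, so $c'(a)/B(\rho(a))$ is strictly increasing. Thus $\kappa$ determines both $a$ and $\mu$ in every case, and the whole sequence converges. ∎

PROOF OF PROPOSITION 3:

*Parts (i) and (ii).* Let $\Delta_N=\sqrt N(a_N-a_{\rm crit})$ and $E_N=\sqrt N(\hat F-F_{a_N})$. Then
$$\sqrt N\big(\hat F(r)-r\big)=\sqrt N\big(F(r)-r\big)+\Delta_N\big(1-\varphi(xr)\big)+E_N(r).\tag{10}$$
By Donsker's theorem, $\sqrt N(U_N(u)-u)$ converges to a Brownian bridge. Hence $\sup|E_N|$ is bounded in probability, and $E_N(r_H)$ converges in distribution to $s\xi$. Moreover, $E_N(r)-E_N(r_H)\to0$ in probability, uniformly on any shrinking neighborhood of $r_H$.

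Let $H=[(r_L+r_H)/2,1]$. By Lemma 1, $F(r)-r\le-k'(r-r_H)^2$ on $H$, for some $k'>0$. Also $1-\varphi(xr)\ge1-\varphi(x)>0$.

If $\Delta_N\to-\infty$ along a subsequence, then (10) is negative throughout $H$ with probability tending to one, so the crisis probability tends to one. If $\Delta_N\to+\infty$, then (10) is positive at the grid point nearest $r_H$ with probability tending to one, so the crisis probability tends to zero. Since $0<\pi(\kappa)<1$, the sequence $\Delta_N$ is bounded.

Take a subsequence with $\Delta_N\to\Delta$, and write $r=r_H+uN^{-1/4}$. Uniformly for bounded $u$, expression (10) equals
$$W_N-ku^2+o_{\mathbb P}(1),\qquad\text{where}\quad W_N=\Delta\big(1-\varphi(xr_H)\big)+E_N(r_H).$$
For large $M$, it is negative at all $r\in H$ with $|u|>M$, with probability arbitrarily close to one. The grid spacing in $u$ tends to zero, and the limit law of $W_N$ has no atom at zero.

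So, up to an event of vanishing probability, a crisis occurs exactly when $W_N<0$. Otherwise,
$$N^{1/4}(R-r_H)=\sqrt{W_N/k}+o_{\mathbb P}(1).$$
Since the crisis probability tends to $\pi(\kappa)$, we must have $\Delta(1-\varphi(xr_H))=\zeta s$. This proves (i) and (ii).

*Part (iii).* Let $\theta=N^{-3/10}$ and $\ell=\lfloor\theta N\rfloor$. Call a step $t$ *stable* if $t+\ell\le N$ and
$$F_{a_N}'\le1-\theta\quad\text{on }[1-(t+\ell)/N,\ 1-t/N].$$

We first check that $D=N(1-R)$ is stable with probability tending to one. In a crisis, $R\to r_L>0$ in probability, and $F'(r_L)<1$. Outside a crisis, (ii) gives $R\to r_H$ and $(R-r_H)/\theta\to\infty$ in probability. This suffices, because $F'_{a_N}(r)\le1-k(r-r_H)+O(N^{-1/2})$ just above $r_H$.

Fix a firm $i$. In the procedure of Lemma A4, select $i$ at step $D+1$ if it has not yet been selected, and then continue selecting failed firms. Once no unselected firm has failed, the unselected firms form a self-supporting set that excludes $i$.

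If closing $i$ removes more than $\ell$ functional firms, some unselected firm has therefore failed by step $D+\ell$. So have all selected firms other than $i$. Hence $Z(D+\ell)-Z(D)\ge\ell$.

For a fixed stable $t$, the increment $Z(t+\ell)-Z(t)$ is binomial with mean at most $(1-\theta)\ell$. By Chernoff's bound, it reaches $\ell$ with probability at most $e^{-\theta^2\ell/2}$. Summing over $i$ and $t$, the probability that $D$ is stable and some closure removes more than $\ell$ firms is at most $N(N+1)e^{-\theta^2\ell/2}$. This tends to zero, since $\theta^2\ell\sim N^{1/10}$. ∎

PROOF OF COROLLARY 1:

Under the mandate, investment converges to $a_{\rm crit}$ and $\Delta_N\to+\infty$. By the two preceding proofs, $R\to r_H$ in probability. The extra cost vanishes, which gives the welfare gain. A subsidy replaces $\kappa$ by $\kappa/(1-\tau)$ in firms' payoffs, so Theorem 3 gives the last claim. ∎

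### E. *Simple Production*

PROOF OF PROPOSITION 4:

A firm is functional exactly when some walk from it along operational links is infinite or reaches a backup. Call the firm *$t$-functional* if some such walk has $t$ links or reaches a backup sooner. Let $R_t\ge R$ be the share of $t$-functional firms.

Suppose a firm is $t$-functional but not functional. It then has an operational walk of length $t$. Choose one as a function of the link states alone. This walk repeats no firm and meets no backup. Since backups are independent of link states, $\mathbb E[R_t-R]\le(1-a_0)^t$.

Whether a firm is $t$-functional depends only on the shocks of firms at most $t$ links upstream. That event is therefore independent of the corresponding event for all but $(d+1)^{2t}$ firms. Hence
$$\sqrt{\operatorname{Var}(R)}\le\frac{(d+1)^t}{\sqrt N}+(1-a_0)^{t/2}.$$
Take $t=\lfloor\log N/(4\log(d+1))\rfloor$. ∎

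## References

**Acemoglu, Daron, Vasco M. Carvalho, Asuman Ozdaglar, and Alireza Tahbaz-Salehi.** 2012. "The Network Origins of Aggregate Fluctuations." *Econometrica* 80 (5).

**Acemoglu, Daron, and Alireza Tahbaz-Salehi.** 2025. "The Macroeconomics of Supply Chain Disruptions." *Review of Economic Studies* 92 (2).

**Allen, Franklin, and Douglas Gale.** 2004. "Financial Fragility, Liquidity, and Asset Prices." *Journal of the European Economic Association* 2 (6).

**Bak, Per, Kan Chen, José Scheinkman, and Michael Woodford.** 1993. "Aggregate Fluctuations from Independent Sectoral Shocks: Self-Organized Criticality in a Model of Production and Inventory Dynamics." *Ricerche Economiche* 47 (1).

**Blume, Lawrence, David Easley, Jon Kleinberg, Robert Kleinberg, and Éva Tardos.** 2011. "Network Formation in the Presence of Contagious Risk." *Proceedings of the 12th ACM Conference on Electronic Commerce*.

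**Bouchaud, Jean-Philippe.** 2024. "The Self-Organized Criticality Paradigm in Economics & Finance." arXiv:2407.10284.

**Bouchaud, Jean-Philippe.** 2026. "Non-Equilibrium Economics: A Physicist's Point of View." arXiv:2607.09620.

**Chatterjee, Shirshendu, and Rick Durrett.** 2013. "A First Order Phase Transition in the Threshold $\theta\ge2$ Contact Process on Random $r$-Regular Graphs and $r$-Trees." *Stochastic Processes and their Applications* 123 (2).

**Cordero-Erausquin, Dario, and Michel Ledoux.** 2012. "Hypercontractive Measures, Talagrand's Inequality, and Influences." In *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics 2050.

**Dasaratha, Krishna.** 2023. "Innovation and Strategic Network Formation." *Review of Economic Studies* 90 (1).

**Elliott, Matthew, Benjamin Golub, and Matthew V. Leduc.** 2022. "Supply Network Formation and Fragility." *American Economic Review* 112 (8).

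**Gabaix, Xavier.** 2011. "The Granular Origins of Aggregate Fluctuations." *Econometrica* 79 (3).

**Grossman, Sanford J., and Joseph E. Stiglitz.** 1980. "On the Impossibility of Informationally Efficient Markets." *American Economic Review* 70 (3).

**Janson, Svante, and Malwina J. Luczak.** 2008. "Asymptotic Normality of the $k$-Core in Random Graphs." *Annals of Applied Probability* 18 (3).

**Janson, Svante, Tomasz Łuczak, Tatyana Turova, and Thomas Vallier.** 2012. "Bootstrap Percolation on the Random Graph $G_{n,p}$." *Annals of Applied Probability* 22 (5).

**Jovanovic, Boyan.** 1987. "Micro Shocks and Aggregate Risk." *Quarterly Journal of Economics* 102 (2).

**Leduc, Matthew V., and Ruslan Momot.** 2017. "Strategic Investment in Protection in Networked Systems." *Network Science* 5 (1).

**Lelarge, Marc, and Jean Bolot.** 2008. "A Local Mean Field Analysis of Security Investments in Networks." arXiv:0803.3455.

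**Lucas, Robert E., Jr.** 1977. "Understanding Business Cycles." *Carnegie-Rochester Conference Series on Public Policy* 5.

**Łuczak, Tomasz.** 1991. "Size and Connectivity of the $k$-Core of a Random Graph." *Discrete Mathematics* 91 (1).

**Moran, José, and Jean-Philippe Bouchaud.** 2019. "May's Instability in Large Economies." *Physical Review E* 100 (3).

**Nirei, Makoto.** 2015. "An Interaction-Based Foundation of Aggregate Investment Fluctuations." *Theoretical Economics* 10 (3).

**Scalia-Tomba, Gianpaolo.** 1985. "Asymptotic Final-Size Distribution for Some Chain-Binomial Processes." *Advances in Applied Probability* 17 (3).

**Scheinkman, José A., and Michael Woodford.** 1994. "Self-Organized Criticality and Economic Fluctuations." *American Economic Review* 84 (2).

**Talagrand, Michel.** 1994. "On Russo's Approximate Zero-One Law." *Annals of Probability* 22 (3).

**Titton, Andrea.** 2024. "Risk Propagation in Endogenous Supply Chains." arXiv:2403.16632.
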